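\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\hgt}{ht}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
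\newcommand{\gen}[1]{\langle #1\rangle}

\title{The path space of an arbitrary higher-rank graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 22A22}
\keywords{Graph algebra, $k$-graph, finite alignment, ample groupoid}

\begin{document}

\begin{abstract}
We determine, up to equivalence, which Hausdorff groupoids arise from the boundary-path spaces of higher-rank graphs when finite alignment is not assumed. They are the ample groupoids which carry a cocycle into some $\ZZ^l$ whose skew product has a dense supply of wandering sets. From such a cocycle we construct an $(l+1)$-graph with no sources, and we show that this rank cannot be lowered in general. We deduce that every Hausdorff ample groupoid with compact unit space is a reduction of the groupoid of a $2$-graph whose reduced $C^*$-algebra is simple and purely infinite. In particular, arbitrary $2$-graphs cannot be desingularised in any rank, and exactness, the universal coefficient theorem and the uniqueness theorems can all fail for their $C^*$-algebras.
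\end{abstract}

\maketitle

\section{Introduction}

The $C^*$-algebras of Cuntz and Krieger \cite{CK} can be studied through a space of paths and the shifts which act on it, and the same is true of most of their generalisations. When Kumjian and Pask introduced $k$-graphs in \cite{KP}, they assembled the infinite paths and their shifts into a groupoid, and so gained access to Renault's theory \cite{Ren}. Their graphs were row-finite and had no sources. Raeburn, Sims and Yeend \cite{RSY} weakened these hypotheses to \emph{finite alignment}, and Farthing, Muhly and Yeend \cite{FMY} found the corresponding groupoid, whose units are the boundary paths. The $C^*$-algebra of a finitely aligned $k$-graph is nuclear, satisfies the universal coefficient theorem (UCT), and obeys gauge-invariant and Cuntz-Krieger uniqueness theorems \cite{RSY,Si}.

For directed graphs, relaxing the hypotheses produces nothing new up to Morita equivalence: Drinen and Tomforde \cite{DT} replace any directed graph by a row-finite one with no sources. Farthing \cite{Far} and Webster \cite{W} removed the sources from row-finite $k$-graphs. Webster showed that the resulting Morita equivalence preserves the diagonal and implements a homeomorphism of path spaces. He raised the question of a Drinen-Tomforde desingularisation in higher rank, and noted that the theory at that time stopped at finite alignment.

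Spielberg \cite{Sp1,Sp2} has since attached a boundary-path space, a groupoid $\Gg_\Lambda$ and a $C^*$-algebra to \emph{every} $k$-graph $\Lambda$, and indeed to every left cancellative small category; see also \cite{Ex,Li}. His examples indicate that amenability cannot be taken for granted in this generality. Jones \cite{J} takes another route, and builds a groupoid from the finitely aligned part of a graph. Recent structural results, such as those of \cite{CN,CL}, still assume finite alignment. As far as we know, there has been no description of what lies beyond it.

In this paper we give one. Call an ample groupoid \emph{densely AF} if, given finitely many compact open bisections, every nonempty open set of units contains a compact open set which those bisections move around as a system of matrix units would (Definition~\ref{def:wandering}). Our main result, Theorem~\ref{thm:main}, is this:
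\begin{quote}
\emph{A Hausdorff ample groupoid $G$ is equivalent to the groupoid of a higher-rank graph if and only if, for some $l$, there is a continuous cocycle $c:G\to\ZZ^l$ whose skew product is densely AF. Rank $l$ yields such a cocycle, and such a cocycle yields a graph of rank $l+1$ with no sources.}
\end{quote}
The condition is local, and it places no restriction on what happens over a closed nowhere dense set. This leaves room for every ample groupoid to occur inside a $2$-graph. It is also a real restriction: it excludes, for instance, the odometers of the Heisenberg group.

In Section~\ref{sec:prelim} we recall the boundary-path groupoid of an arbitrary $k$-graph. In Section~\ref{sec:wandering} we state the main theorem and prove that its condition is necessary.

The converse occupies the next three sections. Section~\ref{sec:recognise} gives a criterion for recognising $\Gg_\Lambda$. In Section~\ref{sec:tilings} we organise wandering sets into a nested sequence of tilings. These play the role of the towers in an AF groupoid \cite{Ren}, but they cover only a dense open set and their classes may be infinite. In Section~\ref{sec:graph} we read a graph off the tilings. Combining a Bratteli diagram with further colours which record an action has precedents in \cite{PRRS,FPS}. The new difficulty is that the tilings miss exactly the points at which $G$ is interesting. We recover these points by attaching a family of auxiliary vertices for each bisection of $G$. As a corollary, sources can be removed from any $k$-graph with a Hausdorff groupoid, at the cost of one colour.

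In Section~\ref{sec:algebras} we show that the $C^*$-algebra of every Hausdorff ample groupoid with compact unit space is a split quotient of a full corner in a $2$-graph algebra, and that its reduced $C^*$-algebra embeds in a simple reduced $2$-graph algebra. So there is no desingularisation for arbitrary $2$-graphs, whatever rank is allowed. In Section~\ref{sec:odometers} we decide which odometers of finitely generated torsion-free groups come from $k$-graphs. This shows that the rank in the main theorem is optimal.

Two limits of our results should be mentioned. The groupoid of a $k$-graph need not be Hausdorff, and for non-Hausdorff groupoids we prove only that the condition is necessary. Also, the theorem describes groupoids, and hence $C^*$-algebras together with their diagonals. It does not say which abstract $C^*$-algebras come from higher-rank graphs.

\section{Preliminaries}\label{sec:prelim}

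We write $\NN=\{0,1,2,\dots\}$. For $m,n\in\ZZ^k$, the coordinatewise minimum is $m\wedge n$, and $|n|$ is the sum of the coordinates of $n$.

\begin{defn}
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such that, whenever $d(\lambda)=m+n$, there are unique $\mu,\nu$ with $\lambda=\mu\nu$, $d(\mu)=m$ and $d(\nu)=n$. We put $\Lambda^n=d^{-1}(n)$, and call the elements of $\Lambda^0$ \emph{vertices}. The set of \emph{extensions} of $\lambda$ is $\lambda\Lambda$, and $\Lambda v$ is the set of paths with source $v$. The graph has \emph{no sources} if each $v\Lambda^n$ is nonempty. It is \emph{finitely aligned} if each $\mu\Lambda\cap\nu\Lambda$ is a finite union of sets of the form $\lambda\Lambda$.
\end{defn}

Unique factorisation has the following consequence:
\begin{equation}\label{eq:prefix}
\text{if }\lambda\Lambda\cap\mu\Lambda\neq\emptyset\text{ and }d(\lambda)\le d(\mu),\text{ then }\mu\in\lambda\Lambda.
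\end{equation}

By an \emph{ample groupoid} we mean a nonempty second countable \'etale groupoid whose unit space is locally compact, Hausdorff and totally disconnected. A \emph{slice} is a compact open bisection. If $B$ is a bisection and $P$ is a set of units, then $BP$ is the set of arrows in $B$ with source in $P$, and $B\cdot P=r(BP)$.

We write $\Rr_J$ for the discrete groupoid $J\times J$. Ample groupoids $G_1$ and $G_2$ are \emph{equivalent} if $G_1\times\Rr_\NN\cong G_2\times\Rr_\NN$. For Hausdorff groupoids this is the usual notion of equivalence, and it holds whenever $G_1$ is the reduction of $G_2$ to a clopen set which meets every orbit \cite{CRS}.

\begin{defn}
For $\lambda\in\Lambda$, let $\lambda^*$ be a symbol with $r(\lambda^*)=s(\lambda)$, $s(\lambda^*)=r(\lambda)$ and $d(\lambda^*)=-d(\lambda)$. A \emph{zigzag} is a word $\zeta=\zeta_1\cdots\zeta_m$ in the symbols $\lambda$ and $\lambda^*$ such that $s(\zeta_i)=r(\zeta_{i+1})$. Its range, source, degree and adjoint $\zeta^*$ are defined in the obvious way. Let $\varphi_\lambda:s(\lambda)\Lambda\to\lambda\Lambda$ be the bijection $\mu\mapsto\lambda\mu$, and let $\varphi_{\lambda^*}$ be its inverse. Then $\varphi_\zeta=\varphi_{\zeta_1}\circ\dots\circ\varphi_{\zeta_m}$ is a partial bijection of $\Lambda$. We denote its domain by $A(\zeta)$, and write $\Dd$ for the collection of nonempty sets of this form.
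\end{defn}

Each $A(\zeta)$ is closed under taking extensions, and $A(\lambda^*)=\lambda\Lambda$. If $s(\zeta)=s(\xi)$, then $A(\zeta)\cap A(\xi)=A(\zeta^*\zeta\xi^*\xi)$.

\begin{example}
Let $\Gamma$ be a countable group. There is a $2$-graph with one vertex, edges $a_g$ of degree $(1,0)$ and $b_g$ of degree $(0,1)$ for $g\in\Gamma$, and factorisations $a_gb_h=b_ga_{gh}$. It is finitely aligned only if $\Gamma$ is finite. The zigzag $b_g^*a_ga_1^*b_1$ sends $a_h\mu$ to $a_{gh}\mu$, so $\Gamma$ is present among the maps $\varphi_\zeta$.
\end{example}

\begin{defn}
A \emph{filter} is a nonempty subset of $\Dd$ which is closed under intersections and under passing to larger members of $\Dd$. The \emph{boundary-path space} $\partial\Lambda$ consists of the filters which lie in the closure, in $\{0,1\}^\Dd$, of the set of maximal filters. For $A\in\Dd$, the set $\Zz(A)=\{x\in\partial\Lambda:A\in x\}$ is compact, open and nonempty. We call $\Zz(\lambda):=\Zz(\lambda\Lambda)$ a \emph{cylinder set}.

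The \emph{boundary-path groupoid} $\Gg_\Lambda$ consists of germs $[\zeta,x]$ with $A(\zeta)\in x\in\partial\Lambda$, where $[\zeta,x]=[\xi,x]$ if $\varphi_\zeta$ and $\varphi_\xi$ are defined and agree on a member of $x$. The source of $[\zeta,x]$ is $x$, its range is $\{A(\xi):A(\xi\zeta)\in x\}$, and germs are multiplied by concatenating zigzags. Let $\Theta_\zeta$ be the slice of all germs of $\zeta$. The topology has a base of sets $\Theta_\zeta U$, where $U$ is a Boolean combination of sets $\Zz(A)$.
\end{defn}

The formula $d[\zeta,x]=d(\zeta)$ defines a continuous cocycle $d:\Gg_\Lambda\to\ZZ^k$. We put $C^*(\Lambda)=C^*(\Gg_\Lambda)$ and $C^*_r(\Lambda)=C^*_r(\Gg_\Lambda)$, and call $D_\Lambda=C_0(\partial\Lambda)$ the \emph{diagonal}. For finitely aligned graphs these are the objects studied in \cite{RSY,FMY,W}; see \cite{Sp1,Sp2}.

\begin{rmk}\label{rmk:conventions}
We have defined $\Gg_\Lambda$ to be Exel's tight groupoid \cite{Ex} of the inverse semigroup generated by the $\varphi_\lambda$. Spielberg identifies two germs when the zigzags agree on a suitable Boolean combination of members of $\Dd$; see \cite{Li} for a comparison. Our results hold with either convention. The proofs in Sections~\ref{sec:wandering} and~\ref{sec:odometers} apply to both without change, and the two conventions agree for the graphs we construct (Remark~\ref{rmk:agree}).
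\end{rmk}

\begin{lemma}\label{lem:cylinder}
Every nonempty open subset of $\partial\Lambda$ contains a cylinder set. Two cylinder sets $\Zz(\lambda)$ and $\Zz(\mu)$ meet if and only if $\lambda\Lambda\cap\mu\Lambda\ne\emptyset$.
\end{lemma}

\begin{proof}
A nonempty open set contains a maximal filter $x$. Each member of $\Dd\setminus x$ is disjoint from a member of $x$, so the open set contains $\Zz(A)$ for some $A\in x$. It then contains $\Zz(\lambda)$ for every $\lambda\in A$. The second statement holds because $\Zz(A)\cap\Zz(A')=\Zz(A\cap A')$.
\end{proof}

\section{Wandering Sets}\label{sec:wandering}

Let $F$ be a finite set of slices of an ample groupoid $H$. We write $\gen F$ for the set consisting of $H^{(0)}$ and all finite products of members of $F\cup F^{-1}$. The nonempty sets $B\cdot P$ with $B\in\gen F$ are the \emph{$F$-translates} of $P$.

\begin{defn}\label{def:wandering}
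A nonempty compact open set $P\subset H^{(0)}$ is \emph{$F$-wandering} if, for all $B,C\in\gen F$,
\begin{itemize}
\item[(W1)] either $BP=\emptyset$ or $s(BP)=P$; and
\item[(W2)] either $BP=CP$ or $(B\cdot P)\cap(C\cdot P)=\emptyset$.
\end{itemize}
We say that $H$ is \emph{densely AF} if, for every finite set $F$ of slices, every nonempty open subset of $H^{(0)}$ contains an $F$-wandering set.
\end{defn}

Given a continuous cocycle $c:G\to\ZZ^l$, the \emph{skew product} $G\times_c\ZZ^l$ is the space $G\times\ZZ^l$ with $s(\gamma,p)=(s(\gamma),p)$ and $r(\gamma,p)=(r(\gamma),p-c(\gamma))$. For $V\subset\Lambda^0$, we put $V\partial\Lambda=\bigcup_{v\in V}\Zz(v)$. We can now state our main result.

\begin{theorem}\label{thm:main}
Let $G$ be a Hausdorff ample groupoid, and let $l\ge1$.
\begin{itemize}
\item[(a)] If $G$ is equivalent to the boundary-path groupoid of an $l$-graph, then there is a continuous cocycle $c:G\to\ZZ^l$ such that $G\times_c\ZZ^l$ is densely AF.
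\item[(b)] Suppose that $c:G\to\ZZ^l$ is a continuous cocycle and that $G\times_c\ZZ^l$ is densely AF. Then there are an $(l+1)$-graph $\Lambda$ with no sources and a set $V\subset\Lambda^0$ such that $\Gg_\Lambda$ is Hausdorff, $V\partial\Lambda$ meets every orbit, and
\[
G\cong\Gg_\Lambda|_{V\partial\Lambda}.
\]
The isomorphism carries $c$ to the last $l$ coordinates of $d$.
\end{itemize}
In particular, $G$ is equivalent to the boundary-path groupoid of a higher-rank graph if and only if it has a continuous cocycle into some $\ZZ^l$ whose skew product is densely AF.
\end{theorem}

We prove (a) in this section and (b) in Section~\ref{sec:graph}.

\begin{rmk}\label{rmk:basic}
Suppose that $P$ is $F$-wandering. The following facts are immediate from the definition. Every nonempty compact open subset of $P$ is $F$-wandering, and so is every $F$-translate of $P$. Two $F$-translates of $P$ are equal or disjoint. If $B\in\gen F$ moves a point of $P$ into $P$, then it fixes that point. If $Q\in\gen F$ is a set of units, then each $F$-translate of $P$ is contained in $Q$ or disjoint from it.
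\end{rmk}

\begin{lemma}\label{lem:criterion}
Let $(R_i)$ be a family of nonempty slices with a common source and pairwise disjoint ranges. Suppose that for each $i$ and each $B\in F\cup F^{-1}$, the product $BR_i$ is empty or equal to some $R_j$. Then each $r(R_i)$ is $F$-wandering.
\end{lemma}

\begin{proof}
By induction, the hypothesis holds for all $B\in\gen F$. So $B\,r(R_i)$ is empty or has the form $R_jR_i^{-1}$, and (W1) and (W2) follow.
\end{proof}

\begin{example}\label{ex:basic}
(1) If $x$ is an isolated unit with trivial isotropy, then $\{x\}$ is $F$-wandering for every $F$. So $H$ is densely AF if such units are dense.

(2) Suppose that there are only finitely many arrows of the form $Bx$ with $B\in\gen F$, and that they have distinct ranges. List them as $B_1x,\dots,B_mx$. For every small compact open neighbourhood $P$ of $x$, the slices $B_iP$ satisfy Lemma~\ref{lem:criterion}. So AF groupoids are densely AF.

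(3) The groupoid of a minimal homeomorphism of the Cantor set is not densely AF, because every open set returns to itself.
\end{example}

\begin{lemma}\label{lem:permanence}
If $H$ is densely AF, then so are its open subgroupoids, and so is $H\times\Rr_J$ for each nonempty countable set $J$.
\end{lemma}

\begin{proof}
A slice of an open subgroupoid is a slice of $H$, which gives the first claim. Let $F$ be a finite set of slices of $H\times\Rr_J$. Each is a finite union of sets $B\times\{(i,j)\}$; let $F'$ be the set of slices $B$ which occur. Suppose that $P$ is $F'$-wandering. By induction on the length of products, the restriction of a member of $\gen F$ to $P\times\{i\}$ is empty or has the form $CP\times\{(j,i)\}$ with $C\in\gen{F'}$. So $P\times\{i\}$ is $F$-wandering.
\end{proof}

The next lemma says that a long enough path is only ever modified by exchanging initial segments. Some care is needed because the graph may have sources.

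\begin{lemma}\label{lem:long}
Let $\Lambda$ be a $k$-graph, let $F$ be a finite set of slices of $\Gg_\Lambda$, and let $N_0\in\ZZ^k$. Every path $\mu$ has an extension $\alpha$ with the following property. If $B\in F$, $\beta\in\Lambda s(\alpha)$ and $d(\alpha)-d(\beta)\le N_0$, then $B\Theta_\beta$ is empty or equal to $\Theta_{\beta'}$ for some $\beta'\in\Lambda s(\alpha)$.
\end{lemma}

\begin{proof}
Write each member of $F$ as a finite union of sets $\Theta_\zeta U$, with $U$ a Boolean combination of sets $\Zz(A(\xi))$. Let $M$ be the sum of the degrees of all the paths which occur in these finitely many zigzags $\zeta$ and $\xi$, counted with multiplicity. Put $N=N_0+M$. As $\alpha$ ranges over $\mu\Lambda$, the vector $d(\alpha)\wedge N$ takes finitely many values. Choose $\alpha$ so that it is maximal, and put $n=d(\alpha)$. Then
\[
(n+d(\nu))\wedge N=n\wedge N\quad\text{for all }\nu\in s(\alpha)\Lambda.
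\]

Suppose that $\beta\in\Lambda s(\alpha)$, that $p:=n-d(\beta)+d(\lambda)$ satisfies $p\le N$, and that $\beta\nu\in\lambda\Lambda$ for some $\nu$. Then $p\le(n+d(\nu))\wedge N\le n$. So $d(\lambda)\le d(\beta)$, and $\beta\in\lambda\Lambda$ by \eqref{eq:prefix}. Thus, whenever $p\le N$, the product $\Theta_{\lambda^*}\Theta_\beta$ is empty or has the form $\Theta_{\beta'}$ with $\beta'\in\Lambda s(\alpha)$. The product $\Theta_\lambda\Theta_\beta$ is always empty or of this form.

Now suppose that $n-d(\beta)\le N_0$, and multiply $\Theta_\beta$ successively by the letters of one of our zigzags. By the choice of $M$, the inequality $p\le N$ holds at each step. So each $\Theta_\zeta\Theta_\beta$ and each $\Theta_\xi\Theta_\beta$ is empty or of the form $\Theta_{\beta'}$. In particular, $\Zz(\beta)$ is contained in or disjoint from each $\Zz(A(\xi))$, and hence each $U$. It follows that $B\Theta_\beta$ is a union of slices $\Theta_{\beta'}$, all with source $\Zz(s(\alpha))$. Since it is a bisection, it is empty or equal to one of them.
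\end{proof}

\begin{prop}\label{prop:necessary}
For every $k$-graph $\Lambda$, the groupoid $\Gg_\Lambda\times_d\ZZ^k$ is densely AF.
\end{prop}

\begin{proof}
Fix a finite set $F$ of slices and a nonempty open set of units. By Lemma~\ref{lem:cylinder}, we may take the latter to be $\Zz(\mu)\times\{m\}$. Write each member of $F\cup F^{-1}$ as a finite union of sets $B\times\{p\}$, and choose $N_0$ with $p-m\le N_0$ for each $p$ which occurs. Apply Lemma~\ref{lem:long} to the slices $B$ to obtain $\alpha$. For $\beta\in\Lambda s(\alpha)$, put $R_\beta=\Theta_\beta\times\{m+d(\alpha)\}$. These slices have a common source. Their ranges
\[
\Zz(\beta)\times\{m+d(\alpha)-d(\beta)\}
\]
are pairwise disjoint by \eqref{eq:prefix}. The product $(B\times\{p\})R_\beta$ is empty unless $d(\alpha)-d(\beta)=p-m$, and in that case it is empty or equal to some $R_{\beta'}$. By Lemma~\ref{lem:criterion}, the set $\Zz(\alpha)\times\{m\}$ is $F$-wandering.
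\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
The groupoid $G$ is isomorphic to an open subgroupoid of $\Gg_\Lambda\times\Rr_\NN$. Let $c$ be the restriction of $d$. Then $G\times_c\ZZ^l$ is an open subgroupoid of $(\Gg_\Lambda\times_d\ZZ^l)\times\Rr_\NN$, so Proposition~\ref{prop:necessary} and Lemma~\ref{lem:permanence} apply.
\end{proof}

\section{Recognising Boundary-Path Spaces}\label{sec:recognise}

Suppose that each path $\lambda$ of a $k$-graph has been assigned a slice $B_\lambda$ of a groupoid. We put $B_{\lambda^*}=B_\lambda^{-1}$ and $B_\zeta=B_{\zeta_1}\cdots B_{\zeta_m}$. In the following criterion, the usual Cuntz-Krieger relation is required to hold only on a dense set.

\begin{theorem}\label{thm:recognise}
Let $\Lambda$ be a $k$-graph, and let $\{B_\lambda:\lambda\in\Lambda\}$ be nonempty slices of a Hausdorff ample groupoid $\Hh$. Suppose that
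\begin{itemize}
\item[(R1)] the sets $B_v$, $v\in\Lambda^0$, partition $\Hh^{(0)}$, that $s(B_\lambda)=B_{s(\lambda)}$, and that $B_\lambda B_\mu=B_{\lambda\mu}$ whenever $s(\lambda)=r(\mu)$;
\item[(R2)] for each $v$ and $n$, the sets $r(B_\lambda)$ with $\lambda\in v\Lambda^n$ are pairwise disjoint, and their union is dense in $B_v$;
\item[(R3)] there is a cocycle $\Hh\to\ZZ^k$ which takes the value $d(\lambda)$ on each $B_\lambda$; and
\item[(R4)] the slices $B_\zeta$ form a base for the topology of $\Hh$.
\end{itemize}
Then there is an isomorphism $\Hh\cong\Gg_\Lambda$ which carries each $B_\zeta$ onto $\Theta_\zeta$.
\end{theorem}

\begin{lemma}\label{lem:domain}
Assume \textup{(R1)} and \textup{(R2)}. If $\mu\in A(\zeta)$, then $B_\zeta B_\mu=B_{\varphi_\zeta(\mu)}$. Moreover, $\bigcup_{\mu\in A(\zeta)}r(B_\mu)$ is a dense subset of $s(B_\zeta)$.
\end{lemma}

\begin{proof}
The first statement follows from (R1) by induction on the length of $\zeta$. It implies that $r(B_\mu)\subset s(B_\zeta)$ for $\mu\in A(\zeta)$.

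Let $n$ be the sum of the degrees of the paths occurring in $\zeta$, and suppose that $\mu\in s(\zeta)\Lambda^n$ is not in $A(\zeta)$. Apply the letters of $\zeta$ to $\mu$ in turn. At the first failure, a letter $\lambda^*$ meets a path $\nu\notin\lambda\Lambda$ with $d(\nu)\ge d(\lambda)$. By (R2), the ranges of $B_\lambda$ and $B_\nu$ are disjoint, so $B_\zeta B_\mu=\emptyset$. Hence the only sets $r(B_\mu)$ with $\mu\in s(\zeta)\Lambda^n$ which meet the open set $s(B_\zeta)$ are those with $\mu\in A(\zeta)$. Density now follows from (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognise}]
By Lemma~\ref{lem:domain}, the set $s(B_\zeta)$ depends only on $A=A(\zeta)$; call it $U_A$. It is empty exactly when $A$ is, and $U_{A\cap A'}=U_A\cap U_{A'}$. By (R4), the sets $U_A$ form a base for $\Hh^{(0)}$.

For $y\in\Hh^{(0)}$, let $\pi(y)$ be the filter $\{A\in\Dd:y\in U_A\}$. If $y\notin U_A$, then some $U_{A'}$ contains $y$ and misses $U_A$, so that $A\cap A'=\emptyset$. Thus $\pi(y)$ is maximal. Conversely, if $x$ is a maximal filter, then compactness gives a point $y\in\bigcap_{A\in x}U_A$, and $x=\pi(y)$. So $\pi$ is a continuous bijection onto the set of maximal filters. Each filter contains exactly one set $v\Lambda$, and the maximal filters containing $v\Lambda$ form the compact set $\pi(B_v)$. Hence every element of $\partial\Lambda$ is maximal, and $\pi:\Hh^{(0)}\to\partial\Lambda$ is a homeomorphism taking $U_A$ to $\Zz(A)$.

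We claim that for $y\in s(B_\zeta)\cap s(B_\xi)$,
\begin{equation}\label{eq:germs}
B_\zeta y=B_\xi y\quad\Longleftrightarrow\quad[\zeta,\pi(y)]=[\xi,\pi(y)].
\end{equation}
Suppose that $\varphi_\zeta$ and $\varphi_\xi$ agree on $A\in\pi(y)$. By Lemma~\ref{lem:domain}, the slices $B_\zeta$ and $B_\xi$ agree over a dense subset of $U_A$. Since $\Hh$ is Hausdorff, they agree over $y$. Conversely, suppose that $B_\zeta y=B_\xi y$. Then $r(\zeta)=r(\xi)$, and $d(\zeta)=d(\xi)$ by (R3). The two slices agree over $U_A$ for some $A\in\pi(y)$ contained in $A(\zeta)\cap A(\xi)$. For $\mu\in A$, the paths $\varphi_\zeta(\mu)$ and $\varphi_\xi(\mu)$ then have the same range, the same degree and the same slice. By (R2) they are equal. This proves \eqref{eq:germs}.

By \eqref{eq:germs} and (R4), the formula $B_\zeta y\mapsto[\zeta,\pi(y)]$ defines a bijection $\Hh\to\Gg_\Lambda$. It restricts to a homeomorphism of each $B_\zeta$ onto $\Theta_\zeta$. It respects range maps, because $B_\zeta\cdot y\in s(B_\xi)$ if and only if $y\in s(B_{\xi\zeta})$. It is then multiplicative, because $B_\xi B_\zeta=B_{\xi\zeta}$.
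\end{proof}

\begin{rmk}\label{rmk:agree}
In this situation every $x\in\partial\Lambda$ is a maximal filter. So if $A\in x$ and $A_1,\dots,A_m\notin x$, then some member of $x$ lies inside $A\setminus\bigcup_iA_i$. The two conventions of Remark~\ref{rmk:conventions} therefore give the same groupoid.
\end{rmk}

\section{Tilings}\label{sec:tilings}

Throughout this section and the next, $G$ and $c$ are as in Theorem~\ref{thm:main}(b). We begin by making some room. Let
\[
\wt G=G\times\Rr_{\ZZ^l\times\{0,1\}},\qquad Y=\wt G^{(0)}=G^{(0)}\times\ZZ^l\times\{0,1\},
\]
and define a cocycle on $\wt G$ by $\wt c(\gamma,(p,i),(q,j))=c(\gamma)+p-q$. Its kernel $H$ is isomorphic to $(G\times_c\ZZ^l)\times\Rr_{\{0,1\}}$, and so is densely AF by Lemma~\ref{lem:permanence}. For $p\in\ZZ^l$, let $\tau_p$ be the bisection of $\wt G$ consisting of all $(x,(q+p,i),(q,i))$ with $x\in G^{(0)}$. Then $\tau_p\tau_q=\tau_{p+q}$, and $\wt c=p$ on $\tau_p$. The formula $\sigma_p(B)=\tau_pB\tau_{-p}$ defines an action of $\ZZ^l$ on $H$.

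\begin{defn}
A \emph{tiling} is a set $\Tt$ of nonempty slices of $H$ such that
\begin{itemize}
\item[(T1)] the members of $\Tt$ contained in $Y$, called \emph{tiles}, are pairwise disjoint and have dense union;
\item[(T2)] if $B\in\Tt$, then $s(B)$ is a tile and $B^{-1}\in\Tt$, and $BC\in\Tt$ for every $C\in\Tt$ with $r(C)=s(B)$; and
\item[(T3)] a member of $\Tt$ is determined by its source and range.
\end{itemize}
Two tiles are in the same \emph{class} if they are the source and range of a member of $\Tt$. We write $\Tt\le\Tt'$ if each tile of $\Tt'$ is contained in a tile of $\Tt$, and $BQ\in\Tt'$ whenever $B\in\Tt$ and $Q$ is a tile of $\Tt'$ contained in $s(B)$.
\end{defn}

The relation $\le$ is transitive and is preserved by each $\sigma_p$.

Partition $G^{(0)}$ into nonempty compact open sets $X_a$. Let $\Tt_0$ be the tiling whose only members are the tiles $X_a\times\{(p,i)\}$. It is invariant under $\sigma$. Let $g_1,g_2,\dots$ enumerate the nonempty slices of $H$ whose source and range are disjoint and each lie in a tile of $\Tt_0$. Let $\Ee_j$ be the tiling which consists of $g_j$, $g_j^{-1}$, $s(g_j)$, $r(g_j)$ and the nonempty sets $Q\setminus(s(g_j)\cup r(g_j))$ with $Q\in\Tt_0$. The aim of this section is the following theorem.

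\begin{theorem}\label{thm:tilings}
There are tilings $\Tt_h$, $h\ge1$, such that $\Tt_1=\Tt_0$, $\Ee_j\le\Tt_{j+1}$ for all $j\ge1$, and
\[
\Tt_h\le\sigma_p(\Tt_{h'})\quad\text{whenever }h\ge0,\ p\in\NN^l\text{ and }h+|p|\le h'.
\]
\end{theorem}

We cannot choose the tilings one after another. A class may contain infinitely many tiles, and all of them must fit inside the tiles of the earlier tilings. We build all the tilings at once instead, adding a finite amount of data at each step.

\begin{lemma}\label{lem:shrink}
Let $F$ be a finite set of slices of $H$, let $\Delta\subset\ZZ^l$ be finite, and let $U\subset Y$ be open and nonempty. Then $U$ contains a compact open set $P$ such that each $\sigma_p(P)$ with $p\in\Delta$ is $F$-wandering, and any two $F$-translates of these sets are equal or disjoint.
\end{lemma}

\begin{proof}
By shrinking once for each $p\in\Delta$, we find $P\subset U$ such that each $\sigma_p(P)$ is $F$-wandering. Fix $p,q\in\Delta$. We show that, after shrinking $P$, one of the following holds for all nonempty compact open $P'\subset P$:
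\begin{itemize}
\item[(i)] no $F$-translate of $\sigma_p(P')$ meets $\sigma_q(P')$; or
\item[(ii)] some $F$-translate of $\sigma_p(P')$ equals $\sigma_q(P')$.
\end{itemize}
We may suppose that $B\cdot\sigma_p(P)$ meets $\sigma_q(P)$ for some $B\in\gen F$. By (W1), the formula $f(y)=\tau_{-q}B\tau_p\cdot y$ defines a continuous map on all of $P$. Choose a nonempty compact open $P_1\subset P$ with $f(P_1)\subset P$. If $f$ is the identity on $P_1$, then (ii) holds for subsets of $P_1$. Otherwise, choose a nonempty compact open $P_2\subset P_1$ with $f(P_2)\cap P_2=\emptyset$. Let $y\in P_2$. Since $\sigma_q(P)$ is wandering, $\sigma_q(f(y))$ is the only point of $\sigma_q(P)$ to which $\gen F$ can move $\sigma_p(y)$. This point is not in $\sigma_q(P_2)$, so (i) holds for subsets of $P_2$.

Do this for each pair $p,q$ in turn. Now if a translate of $\sigma_p(P)$ meets a translate of $\sigma_q(P)$, then (i) fails. By (ii), both are translates of $\sigma_p(P)$, and so they are equal.
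\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tilings}]
Let $E=\{0,e_1,\dots,e_l\}$, where the $e_i$ are the generators of $\NN^l$. Define finite sets of slices by $F_1=\emptyset$ and
\[
F_{h+1}=\{g_h\}\cup\bigcup_{e\in E}\sigma_{-e}(F_h).
\]
Then $\sigma_{-p}(F_j)\subset F_h$ whenever $p\in\NN^l$ and $j+|p|\le h$. We construct families $\Pp_h$, $h\ge2$, each with dense union, such that
\begin{itemize}
\item[(P1)] the members of $\Pp_h$ are pairwise disjoint $F_h$-wandering sets, each contained in a tile of $\Tt_0$;
\item[(P2)] $\Pp_h$ is closed under taking $F_h$-translates; and
\item[(P3)] if $Q\in\Pp_{h+1}$ and $e\in E$, then $\sigma_e(Q)$ is contained in a member of $\Pp_h$.
\end{itemize}
We start with empty families and enlarge them in stages. After each stage, (P1)--(P3) will hold, and there will be a finite set $F$ of slices such that $\gen F$ contains every member of every family.

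At a given stage we are handed an integer $h\ge2$ and a nonempty open set $U$. If $U$ meets a member of $\Pp_h$, we do nothing. Otherwise, shrink $U$ so that it lies in a tile of $\Tt_0$. Put $\Delta=\{p\in\NN^l:|p|\le h\}$ and $F'=F\cup\bigcup_{p\in\Delta}\sigma_p(F_h)$. Apply Lemma~\ref{lem:shrink} to $F'$, $\Delta$ and $U$ to obtain $P$. For $2\le j\le h$, let
\[
\Nn_j=\{\sigma_p(Q):Q\text{ is an $F_h$-translate of }P,\ p\in\NN^l,\ j+|p|\le h\}.
\]
Every member of $\Nn_j$ is an $F'$-translate of some $\sigma_p(P)$. So these sets are $F'$-wandering, and any two are equal or disjoint. In particular they are $F_j$-wandering, since $F_j\subset F_h\subset F'$. By Remark~\ref{rmk:basic}, each is contained in or disjoint from each existing member of $\Pp_j$. Each lies in a tile of $\Tt_0$, because this is true of $P$ and of the source and range of every member of $F_h$. Finally, $\Nn_j$ is closed under taking $F_j$-translates, because $\sigma_{-p}(F_j)\subset F_h$.

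For $2\le j\le h$, add to $\Pp_j$ those members of $\Nn_j$ which are disjoint from all its existing members. Then (P1) still holds. So does (P2), since the union of the existing members is invariant under $F_j$. If $Q\in\Nn_{j+1}$ and $e\in E$, then $\sigma_e(Q)\in\Nn_j$, and every member of $\Nn_j$ lies in a member of the enlarged $\Pp_j$. This gives (P3). All the sets chosen so far belong to $\gen{F'\cup\{\sigma_p(P):p\in\Delta\}}$, and $U$ now contains the member $P$ of $\Pp_h$.

Running through all pairs $(h,U)$, with $U$ in a countable base for $Y$, produces the required families. For $h\ge2$, put
\[
\Tt_h=\{BQ:B\in\gen{F_h},\ Q\in\Pp_h,\ BQ\ne\emptyset\}.
\]
By (W1), (W2) and (P2), this is a tiling whose tiles are the members of $\Pp_h$. Let $e\in E$. By (P3) and the inclusion $F_h\subset\sigma_e(F_{h+1})$, we have $\Tt_h\le\sigma_e(\Tt_{h+1})$ for $h\ge2$. For $h=0,1$, the same holds by (P1) and the invariance of $\Tt_0$. The displayed inequality in the theorem now follows by transitivity. Since $g_j\in F_{j+1}$, each tile of $\Tt_{j+1}$ is contained in or disjoint from each of $s(g_j)$ and $r(g_j)$, and so $\Ee_j\le\Tt_{j+1}$.
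\end{proof}

\section{Constructing the Graph}\label{sec:graph}

Write elements of $\NN^{l+1}$ as $n=(n_0,\bar n)$ with $\bar n\in\NN^l$, and put $e_0=(1,0,\dots,0)$. The vertices of our graph will be indexed by the set
\[
I=\NN\ \sqcup\ \{(j,p):j\ge1,\ p\in\NN^l\}.
\]
The copy of $\NN$ carries the tilings $\Tt_h$. The indices $(j,p)$ carry translates of $\Ee_j$, whose tiles cover all of $Y$; they are there to record the whole of $g_j$.

Define heights by $\hgt(h)=h$ and $\hgt(j,p)=|p|$. Let $\NN^{l+1}$ act on $I$ by
\[
h*n=h+|n|,\qquad
(j,p)*n=\begin{cases}(j,p+\bar n)&\text{if }n_0=0,\\ |p|+|n|&\text{if }n_0>0.\end{cases}
\]
Then $\hgt(t*n)=\hgt(t)+|n|$. Each $h\in\NN$ already has a tiling $\Tt_h$, and we put
\[
\Tt_{(j,p)}=\begin{cases}\sigma_{je_1-p}(\Ee_j)&\text{if }p\ge je_1,\\ \Tt_0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:monotone}
For all $t\in I$ and $n\in\NN^{l+1}$, we have $\Tt_t\le\sigma_{\bar n}(\Tt_{t*n})$.
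\end{lemma}

\begin{proof}
By transitivity, it is enough to treat the generators $n$ of $\NN^{l+1}$. For $t\in\NN$, apply Theorem~\ref{thm:tilings}. If $\Tt_t=\Tt_0$, the claim holds because every tile in sight lies in a tile of $\Tt_0$. So let $t=(j,p)$ with $q:=p-je_1\in\NN^l$. If $n_0=0$, the two tilings are equal. If $n=e_0$, then $t*n=|p|+1$. Theorem~\ref{thm:tilings} gives $\Ee_j\le\Tt_{j+1}\le\sigma_q(\Tt_{|p|+1})$, and we apply $\sigma_{-q}$.
\end{proof}

For each $t\in I$, choose one tile from each class of $\Tt_t$. A \emph{vertex} is a pair $v=(t,U)$, where $U$ is a chosen tile of $\Tt_t$; we write $U_v=U$ and $\hgt(v)=\hgt(t)$. A \emph{path} of degree $n$ with range $v=(t,U)$ is a triple $\lambda=(v,n,B)$ such that
\[
B=\tau_{\bar n}C,\qquad C\in\Tt_{t*n},\qquad s(C)\text{ is a chosen tile},\qquad r(B)\subset U.
\]
Its source is $(t*n,s(C))$, and we write $B_\lambda=B$. Let $\Lambda$ be the set of paths. By (T2) and (T3),
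\begin{equation}\label{eq:bijection}
\parbox{0.8\textwidth}{$\lambda\mapsto r(B_\lambda)$ is a bijection from $v\Lambda^n$ onto the set of tiles of $\sigma_{\bar n}(\Tt_{t*n})$ which are contained in $U$.}
\end{equation}
By Lemma~\ref{lem:monotone} and (T1), the union of these tiles is dense in $U$.

\begin{prop}\label{prop:graph}
With composition $(v,m,B)(w,n,B')=(v,m+n,BB')$, the set $\Lambda$ is an $(l+1)$-graph with no sources.
\end{prop}

\begin{proof}
Let $v=(t,U)$, and put $t'=t*m$. For composable paths with $B=\tau_{\bar m}C$ and $B'=\tau_{\bar n}C'$, we have
\[
BB'=\tau_{\bar m+\bar n}\,\sigma_{-\bar n}(C)\,C'.
\]
The tile $r(C')$ lies in the source of $\sigma_{-\bar n}(C)$, and $\sigma_{-\bar n}(\Tt_{t'})\le\Tt_{t'*n}$. So $\sigma_{-\bar n}(C)C'\in\Tt_{t'*n}$, and the composite is a path. Thus $\Lambda$ is a countable category, with identities $(v,0,U_v)$.

Let $\lambda\in v\Lambda^{m+n}$, say $B_\lambda=\tau_{\bar m+\bar n}C''$. By Lemma~\ref{lem:monotone} and \eqref{eq:bijection}, there is exactly one $\mu\in v\Lambda^m$ with $r(B_\lambda)\subset r(B_\mu)$. Write $B_\mu=\tau_{\bar m}C$. Then
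\[
B_\mu^{-1}B_\lambda=\tau_{\bar n}\,\sigma_{-\bar n}(C^{-1})\,C'',
\]
and as above, $\nu=(s(\mu),n,B_\mu^{-1}B_\lambda)$ is a path. We have $\lambda=\mu\nu$, and both $\mu$ and $\nu$ were forced. Each $v\Lambda^n$ is nonempty by the density noted after \eqref{eq:bijection}.
\end{proof}

Consider the Hausdorff ample groupoid
\[
\Hh=\{(v,\gamma,w)\in\Lambda^0\times\wt G\times\Lambda^0:r(\gamma)\in U_v,\ s(\gamma)\in U_w\}.
\]
For a zigzag $\zeta$, let $B_\zeta$ be the corresponding product in $\wt G$, and let $\wh B_\zeta$ be the slice $\{r(\zeta)\}\times B_\zeta\times\{s(\zeta)\}$ of $\Hh$.

\begin{prop}\label{prop:base}
The slices $\wh B_\zeta$ form a base for the topology of $\Hh$.
\end{prop}

\begin{proof}
Each tile $Q$ of $\Tt_0$ forms a class by itself, so $(0,Q)$, $(1,Q)$ and $((j,0),Q)$ are all vertices. Call the vertices $(0,Q)$ \emph{roots}. Call a slice of $\wt G$ \emph{realised} if it equals $B_\zeta$ for a zigzag $\zeta$ whose range and source are roots. Since distinct roots carry disjoint sets, inverses and nonempty products of realised slices are realised.

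\emph{Step 1: each $\tau_pQ$ is realised.} Because $\Tt_1=\Tt_0$, there are edges
\[
\mu=((0,Q),e_0,Q)\quad\text{and}\quad\lambda=((0,\sigma_{e_i}(Q)),(0,e_i),\tau_{e_i}Q),
\]
both with source $(1,Q)$. The zigzag $\lambda\mu^*$ realises $\tau_{e_i}Q$. Taking products and inverses gives every $\tau_pQ$.

\emph{Step 2: each $g_j$ is realised.} For a tile $Q$ of $\Tt_0$, the vertices $((j,0),Q)$ and $(0,Q)$ each receive an edge of degree $e_0$ from $(1,Q)$ with slice $Q$. So
\begin{equation}\label{eq:link}
\text{a zigzag with slice $Q$ joins $((j,0),Q)$ to the root $(0,Q)$.}
\end{equation}
Put $p=je_1$, so that $\Tt_{(j,p)}=\Ee_j$. By \eqref{eq:bijection}, there are paths $\mu$ and $\mu'$ of degree $(0,p)$, whose ranges are vertices with index $(j,0)$, such that $r(B_\mu)=\sigma_p(s(g_j))$ and $r(B_{\mu'})=\sigma_p(r(g_j))$. The tiles $s(g_j)$ and $r(g_j)$ are in the same class of $\Ee_j$. So $s(\mu)=s(\mu')$, and $B_{\mu'}B_\mu^{-1}=\sigma_p(g_j)$. By \eqref{eq:link}, the slice $\sigma_p(g_j)$ is realised. By Step~1, so is $g_j$.

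\emph{Step 3: the realised slices form a base for $\wt G$.} An arrow of $H$ with distinct range and source lies in slices $g_j$ with arbitrarily small source. An arrow of $H$ with equal range and source is a product of two such arrows, as we see by changing the $\{0,1\}$-coordinate and changing it back. Every arrow of $\wt G$ is the product of an arrow in some $\tau_p$ with an arrow of $H$. So every arrow of $\wt G$ lies in realised slices with arbitrarily small source.

\emph{Step 4: every vertex is joined to a root.} Let $v=(t,U)$. We can write $t=t_0*n$, where $t_0$ is $0$ or of the form $(j,0)$. The set $\sigma_{\bar n}(U)$ lies in a tile $Q$ of $\Tt_0$, so $((t_0,Q),n,\tau_{\bar n}U)$ is a path with source $v$. Using \eqref{eq:link} if necessary, we obtain a zigzag $\zeta_v$ with source $v$ whose range is a root, and which satisfies $s(B_{\zeta_v})=U_v$.

Now fix $(v,\gamma,w)\in\Hh$. The product $B_{\zeta_v}\gamma B_{\zeta_w}^{-1}$ is an arrow of $\wt G$. By Step~3, it lies in realised slices $B_\xi$ with arbitrarily small source. The slices $\wh B_{\zeta_v^*\xi\zeta_w}$ then form a neighbourhood base at $(v,\gamma,w)$.
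\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
We check that the slices $\wh B_\lambda$ satisfy the hypotheses of Theorem~\ref{thm:recognise}. Condition (R1) holds by construction, (R2) follows from \eqref{eq:bijection} and the sentence after it, and (R4) is Proposition~\ref{prop:base}. For (R3), use the cocycle
\[
(v,\gamma,w)\longmapsto\big(\hgt(w)-\hgt(v)-|\wt c(\gamma)|,\ \wt c(\gamma)\big).
\]
So $\Hh\cong\Gg_\Lambda$, and this cocycle corresponds to $d$.

Let $V$ be the set of roots $(0,Q)$ with $Q\subset G^{(0)}\times\{(0,0)\}$. The reduction of $\Hh$ to the units over $V$ is a copy of $G$, and $\wt c$ restricts to $c$ on it. These units meet every orbit of $\Hh$, because $G^{(0)}\times\{(0,0)\}$ meets every orbit of $\wt G$.
\end{proof}

A clopen set of units which meets every orbit determines a full corner in both the full and the reduced groupoid $C^*$-algebra; see \cite{MRW,CRS}. This gives the following.

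\begin{cor}\label{cor:corner}
In the situation of Theorem~\ref{thm:main}\textup{(b)}, the characteristic function $p$ of $V\partial\Lambda$ is a full projection in the multiplier algebras of $C^*(\Lambda)$ and $C^*_r(\Lambda)$. There are isomorphisms
\[
C^*(G)\cong pC^*(\Lambda)p\quad\text{and}\quad C^*_r(G)\cong pC^*_r(\Lambda)p
\]
which carry $C_0(G^{(0)})$ onto $pD_\Lambda$ and implement the homeomorphism $G^{(0)}\cong V\partial\Lambda$.
\end{cor}

Applying this to $G=\Gg_\Lambda$, by way of Proposition~\ref{prop:necessary}, gives the conclusions of \cite{W} about corners, diagonals and path spaces with no finiteness hypothesis on the graph. The price is one extra colour.

\begin{cor}
Let $\Lambda$ be a $k$-graph such that $\Gg_\Lambda$ is Hausdorff. Then there is a $(k+1)$-graph $\wt\Lambda$ with no sources such that $C^*(\Lambda)$ is isomorphic to a full corner of $C^*(\wt\Lambda)$. The isomorphism preserves diagonals, and implements a homeomorphism of $\partial\Lambda$ onto a clopen subset of $\partial\wt\Lambda$.
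\end{cor}

\section{$C^*$-algebras of $2$-Graphs}\label{sec:algebras}

\begin{theorem}\label{thm:universal}
Let $G$ be a Hausdorff ample groupoid whose unit space $X$ is compact.
\begin{enumerate}
\item There are a $2$-graph $\Lambda$ with no sources, a full corner $A$ of $C^*(\Lambda)$, and a split exact sequence
\[
0\to J\to A\to C^*(G)\to0
\]
in which $J$ is a direct sum of algebras of compact operators.
\item There is a $2$-graph $\Lambda$ with no sources such that $\Gg_\Lambda$ is Hausdorff, minimal and effective, and $G$ is the reduction of $\Gg_\Lambda$ to a compact set. The algebra $C^*_r(\Lambda)$ is simple and purely infinite, and contains a copy of $C^*_r(G)$.
\end{enumerate}
\end{theorem}

Both parts use the same enlargement of $X$. Choose a sequence $(x_n)$ which visits every nonempty open subset of $X$ infinitely often. Let
\[
D=\{(\gamma,n)\in G\times\NN:s(\gamma)=x_n\}\quad\text{and}\quad\wh X=X\sqcup D.
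\]
Define $\rho:\wh X\to X$ to be the identity on $X$ and to send $(\gamma,n)$ to $r(\gamma)$. Declare the points of $D$ to be isolated. As basic neighbourhoods of $x\in X$, take the sets $\rho^{-1}(U)$, with $U$ a clopen neighbourhood of $x$, less finitely many points of $D$. Then $\wh X$ is compact, metrisable and totally disconnected, and $D$ is dense in it. The groupoid $G$ acts continuously on $\wh X$ with anchor map $\rho$, by left multiplication on $D$. The action on $D$ is free.

\begin{proof}[Proof of Theorem~\ref{thm:universal}\textup{(1)}]
Let $\wh G=G\ltimes\wh X$, and let $c:\wh G\to\ZZ$ be the zero cocycle. The skew product is densely AF by Example~\ref{ex:basic}(1). So Corollary~\ref{cor:corner} identifies $A=C^*(\wh G)$ with a full corner in the algebra of a $2$-graph with no sources. The open invariant set $D$ determines the ideal $J=\bigoplus_n\Kk(\ell^2(Gx_n))$, and the quotient is $C^*(G)$. The projection $\wh G\to G$ is proper and is bijective on source fibres. Composition with it therefore gives a homomorphism $C^*(G)\to A$, and this splits the sequence.
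\end{proof}

For (2) we use a groupoid version of Kumjian's embedding of a $C^*$-algebra in a simple Cuntz-Pimsner algebra \cite{Ku}. Let $\Omega=\wh X^\NN$, and let $D^*$ be the set of finite words in $D$. For $\mu\in D^*$, the map $S_\mu:z\mapsto\mu z$ is a homeomorphism of $\Omega$ onto a clopen set $\mu\Omega$. Every nonempty open subset of $\Omega$ contains such a set. A slice $B$ of $G$ gives a partial homeomorphism $T_B$ of $\Omega$ by acting on the first letter $z_0$. For $a\in D$, the composite $T_BS_a$ is either empty or equal to $S_{B\cdot a}$. So the maps $S_\mu T_BS_\nu^{-1}$ are closed under composition and inversion. Let $K$ be their groupoid of germs.

\begin{lemma}\label{lem:K}
The ample groupoid $K$ is Hausdorff, minimal and effective. There is a continuous cocycle $c:K\to\ZZ$ whose skew product is densely AF.
\end{lemma}

\begin{proof}
Write $\ell(\mu)$ for the length of a word. Suppose that $S_\mu T_BS_\nu^{-1}$ is the identity on a nonempty open set. That set contains $\nu a\omega\Omega$ for some $a\in D$ and $\omega\in D^*$, and so $\mu(B\cdot a)\omega z=\nu a\omega z$ for all $z\in\Omega$. This forces $\mu=\nu$ and $B\cdot a=a$. By freeness, $\rho(a)\in B\cap X$. It follows that the interior of the fixed-point set is empty if $\mu\ne\nu$, and is $\{\nu z:\rho(z_0)\in B\cap X\}$ if $\mu=\nu$. This set is closed because $G$ is Hausdorff, so $K$ is Hausdorff. The same calculation shows that assigning $\ell(\mu)-\ell(\nu)$ to the germs of $S_\mu T_BS_\nu^{-1}$ defines a continuous cocycle $c$. Groupoids of germs are effective, and $K$ is minimal because $\{\mu z:\mu\in D^*\}$ is dense for each $z$.

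Let $F$ be a finite set of slices of $K\times_c\ZZ$. Write each member of $F\cup F^{-1}$ as a finite union of sets $(S_\mu T_BS_\nu^{-1}|_U)\times\{p\}$ with $U$ clopen. For $n\in\ZZ$, the slices $R_\beta=S_\beta\times\{n\}$, $\beta\in D^*$, have a common source and pairwise disjoint ranges $\beta\Omega\times\{n-\ell(\beta)\}$. Take $n$ large. Whenever $n-\ell(\beta)$ is one of the finitely many integers $p$, the word $\beta$ is then longer than each $\nu$, and $\beta\Omega$ is contained in or disjoint from each $U$. So Lemma~\ref{lem:criterion} applies to the $R_\beta$. Any given nonempty open set of units contains some $r(R_\beta)$ for all large $n$, so the skew product is densely AF.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}\textup{(2)}]
Apply Theorem~\ref{thm:main}(b) to $K$ to obtain a $2$-graph $\Lambda$. Its groupoid is Hausdorff, minimal and effective, so $C^*_r(\Lambda)$ is simple \cite{Ren}. If $\mu$ is a nonempty word, then $S_\mu$ maps $\mu\Omega$ onto a proper clopen subset of itself. So $K$ is locally contracting, and $C^*_r(K)$ is purely infinite \cite{AD}. By Corollary~\ref{cor:corner}, so is $C^*_r(\Lambda)$.

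Fix $z\in\Omega$. A germ of $S_\mu T_BS_\nu^{-1}$ with range and source in $X\times\{z\}\subset\wh X\times\Omega=\Omega$ has $\mu$ and $\nu$ empty. By the proof of Lemma~\ref{lem:K}, the germs of the maps $T_B$ form an open subgroupoid $G\ltimes\Omega$ of $K$. So the reduction of $K$ to $X\times\{z\}$ is $G$. Composition with the projection $G\ltimes\Omega\to G$ identifies the regular representations of the two groupoids, so
\[
C^*_r(G)\subset C^*_r(G\ltimes\Omega)\subset C^*_r(K)\subset C^*_r(\Lambda).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:failures}
Each of the following is true of some $2$-graph $\Lambda$ with no sources.
\begin{enumerate}
\item $C^*_r(\Lambda)$ is simple, purely infinite and not exact. Neither $C^*(\Lambda)$ nor $C^*_r(\Lambda)$ is Morita equivalent to the $C^*$-algebra of a finitely aligned graph of any rank.
\item $\Gg_\Lambda$ is minimal and effective, but $C^*(\Lambda)\to C^*_r(\Lambda)$ is not injective.
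\item $C^*_r(\Lambda)$ does not satisfy the UCT.
\item The orbit relation of $\Gg_\Lambda$ is a universal countable Borel equivalence relation.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{thm:universal}(2) to a countable group which is not exact \cite{Os}. The algebras of finitely aligned graphs are nuclear \cite{Si}, and nuclearity passes to quotients and through Morita equivalence.

For (2), take $G=\FF_2$ in the construction of $K$. The bisections $T_g$ give unitaries $u_g$, which generate a copy of $C^*_r(\FF_2)$ in $C^*_r(K)$. If the first letter of $z\in\Omega$ lies in $X$, then every $u_g$ fixes $\delta_z$ in the representation of $C^*(K)$ on $\ell^2$ of the orbit of $z$. Since $\FF_2$ is not amenable, this representation does not factor through $C^*_r(K)$. Now use Corollary~\ref{cor:corner}.

For (3), let $G$ be a cocompact lattice in $Sp(n,1)$, $n\ge2$. Then $C^*_r(G)$ does not satisfy the UCT \cite{Sk}. The group $G$ is exact, so the sequence $0\to J\to C^*_r(\wh G)\to C^*_r(G)\to0$ is split exact. Since $J$ satisfies the UCT, $C^*_r(\wh G)$ does not.

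For (4), apply Theorem~\ref{thm:universal}(2) to the shift action of $\FF_2$ on $\{0,1\}^{\FF_2}$, whose orbit relation is universal \cite{DJK}.
\end{proof}

The quotient map in (2) is gauge-equivariant and injective on $D_\Lambda$, so both uniqueness theorems fail. Statement (4) should be compared with the theorem of Shinko, Weilacher and Yu \cite{SWY} that commuting bounded-to-one Borel maps generate a hyperfinite relation.

\section{Odometers and Rank}\label{sec:odometers}

Let $\Gamma$ be a finitely generated infinite group, and let $\Gamma_1\supset\Gamma_2\supset\cdots$ be normal subgroups of finite index with trivial intersection. The associated \emph{odometer} is the action of $\Gamma$ on the Cantor set $X=\varprojlim\Gamma/\Gamma_n$. It is free and minimal.

\begin{theorem}\label{thm:odometer}
Suppose that $\Gamma$ is torsion-free, and let $k\ge1$. Then $\Gamma\ltimes X$ is equivalent to the boundary-path groupoid of a $k$-graph if and only if some $\Gamma_n$ is free abelian of rank less than $k$.
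\end{theorem}

\begin{proof}
Let $X_n$ be the kernel of $X\to\Gamma/\Gamma_n$. The reduction of $\Gamma\ltimes X$ to $X_n$ is $\Gamma_n\ltimes X_n$, and the two groupoids are equivalent.

Suppose that $\Gamma_n$ embeds in $\ZZ^{k-1}$; then $k\ge2$, since $\Gamma_n$ is infinite. Regard the embedding as a cocycle on $\Gamma_n\ltimes X_n$. An arrow of the skew product is determined by its source and the $\ZZ^{k-1}$-coordinate of its range. A finite set of slices involves only finitely many such coordinates, so Example~\ref{ex:basic}(2) applies at every unit. Theorem~\ref{thm:main}(b) gives a $k$-graph.

Conversely, suppose that $\Gamma\ltimes X$ is equivalent to $\Gg_\Lambda$ for a $k$-graph $\Lambda$. The sets $X_n$ shrink to a point. So for large $n$, we may identify $X_n$ with a compact open subset of $\partial\Lambda$ in such a way that $\Gg_\Lambda|_{X_n}=\Gamma_n\ltimes X_n$. For each $g$ in a finite generating set of $\Gamma_n$, the function $d(g,\cdot)$ is locally constant. By the cocycle identity, there is then a single $n'$ such that every $d(g,\cdot)$ is constant on the cosets of $X_{n'}$. Replacing $n$ by $n'$, we may assume that $d$ is given by a homomorphism $\delta:\Gamma_n\to\ZZ^k$.

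Let $g\in\Gamma_n$ satisfy $\delta(g)\ge0$, and put $B=\{g\}\times X_n$. Apply Lemmas~\ref{lem:cylinder} and~\ref{lem:long}, with $F=\{B\}$ and $N_0=0$, to obtain $\alpha$ with $\Zz(\alpha)\subset X_n$. By induction on $j\ge0$, there are paths $\beta_j\in\Lambda s(\alpha)$ with
\[
B^j\Theta_\alpha=\Theta_{\beta_j}\quad\text{and}\quad d(\beta_j)=d(\alpha)+j\delta(g).
\]
Each clopen subset of $X$ is invariant under some positive power of $g$. So $\Zz(\beta_j)=\Zz(\alpha)$ for arbitrarily large $j$.

If $\delta(g)=0$, then $\beta_j=\alpha$ for these $j$ by \eqref{eq:prefix}. So $g^j=1$, and hence $g=1$. Thus $\delta$ is injective.

Suppose instead that every coordinate of $\delta(g)$ is positive, and let $\lambda\in\alpha\Lambda$. Choose $j$ with $\Zz(\beta_j)=\Zz(\alpha)$ and $d(\beta_j)\ge d(\lambda)$. Then $\Zz(\lambda)$ meets $\Zz(\beta_j)$, so $\beta_j\in\lambda\Lambda$ and $\Zz(\lambda)=\Zz(\alpha)$. By Lemma~\ref{lem:cylinder}, every nonempty open subset of $\Zz(\alpha)$ contains such a set $\Zz(\lambda)$. So $\Zz(\alpha)$ is a single point, which is impossible in a Cantor set.

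Hence $\delta(\Gamma_n)$ contains no vector with all coordinates positive. It therefore has infinite index in $\ZZ^k$, and $\Gamma_n$ is free abelian of rank less than $k$.
\end{proof}

Taking $\Gamma=\ZZ^l$ shows that the rank $l+1$ in Theorem~\ref{thm:main}(b) cannot be lowered, and that each rank produces groupoids which no smaller rank does. Taking $\Gamma$ to be the integer Heisenberg group gives an amenable, minimal, principal ample groupoid which is not equivalent to the groupoid of any higher-rank graph. Both conclusions hold even though finite alignment is not required of the graphs.

\end{document}
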